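# DEPENDENT SUMS OF LOG-CONCAVE VECTORS AND TALAGRAND'S CONVEXITY PROBLEM BEYOND GAUSSIAN MEASURES

Claude

*Autonomous unpublished manuscript*

We show that a law which is less log-concave than the Gaussian is the law of a sum with prescribed, more log-concave marginals exactly when the obvious convex order condition holds. It follows that Talagrand's convexity theorem holds, with a dimension-free number of summands, for every uniformly log-concave measure which dominates a Gaussian measure in the convex order. No symmetry, smoothness or product structure is assumed. We also prove a three-summand theorem for all potentials with bounded Hessian, and deduce a positive answer to Song's convexity problem for log-concave measures whose Hessian is controlled by the inverse covariance.

**1. Introduction.** This paper is concerned with the creation of convexity by a bounded number of Minkowski additions, when the size of a set is measured by a non-Gaussian probability. Behind this lies a coupling question: which laws can $X_1+\dots+X_k$ have when the law of each summand is prescribed?

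For $A\subset\mathbb R^n$, write $A_q=A+\dots+A$, with $q$ terms. Say that a probability measure $\mu$ creates convexity in $q$ steps if, for every Borel set $A$ with $\mu(A)>1-\frac1{2q}$, there is a convex set $K$ such that

$$K\subset A_q,\qquad \mu(K)\ge \tfrac12. \tag{1.1}$$

Throughout, $G$ is a standard Gaussian vector, $\gamma_s$ is the law of $\sqrt s\,G$, and $\varphi_s$ is its density. We write $\gamma=\gamma_1$. The convex order $Y\preceq X$ means that $\mathbb Ef(Y)\le\mathbb Ef(X)$ for all convex $f:\mathbb R^n\to\mathbb R$. It suffices to test Lipschitz $f$, and the order is preserved by independent sums and by products of measures. We say that $Z$ is a *sum of copies* of $X_1,\dots,X_k$ if these vectors can be coupled so that their sum has the law of $Z$.

Talagrand [19] asked whether $\gamma$ creates convexity in a number of steps independent of $n$. Following a reformulation by Song [17], this was proved by Hua, Song and Tudose [11], who showed that

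$$Z\preceq G\quad\Longrightarrow\quad Z\text{ is a sum of three copies of }G. \tag{1.2}$$

See also [8, 15]. The proof of (1.2) builds the summands from a Brownian motion, so they are necessarily Gaussian.

Two questions have since been raised about other measures. Johnston and McSwiggen [13] posed the problem for general product measures and found a necessary condition. Song [17] posed a version for weighted manifolds of nonnegative curvature, and singled out the case of smooth log-concave measures on $\mathbb R^n$. There he asks for a universal $q$ such that, whenever $\mu(A)\ge1-1/q$, some convex set $K$ satisfies

$$K\subset\bigcup_{x_1,\dots,x_q\in A}\operatorname{conv}\{x_1,\dots,x_q\},\qquad \mu(K)\ge q^{-n}. \tag{1.3}$$

To leave the Gaussian setting, we solve the coupling question for a class of non-Gaussian marginals. Call a law *more log-concave than* $\gamma_s$ if it has a density $u\varphi_s$ with $u\ge0$ log-concave. Call it *less log-concave than* $\gamma_s$ if it has a density $v\varphi_s$ with $v$ positive, finite and log-convex. For a smooth density $e^{-V}$, these conditions read $V''\ge s^{-1}\mathrm{Id}$ and $V''\le s^{-1}\mathrm{Id}$. We prove that, if $X_1,\dots,X_k$ are more and $Z$ is less log-concave than $\gamma_s$, then $Z$ is a sum of copies of $X_1,\dots,X_k$ if and only if

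$$Z\preceq X_1+\dots+X_k\quad\text{for some coupling.} \tag{1.4}$$

The closest earlier criterion is due to Mao, Wang and Wang [14], for three or more uniform variables on the line. Without a hypothesis on $Z$, the criterion fails even for Gaussian summands [12, 19].

This gives a converse to (1.2): if $X$ is more log-concave than $\gamma$, then $G$ is a sum of $k$ copies of $X$ exactly when $G\preceq kX$. Our main application is that the law of such an $X$ satisfies (1.1) as soon as

$$\varepsilon G\preceq X,\qquad q=2\lceil\sqrt2/\varepsilon\rceil. \tag{1.5}$$

The set $K$ also has Gaussian measure at least $1/2$. For this stronger conclusion to hold for all powers of the measure, domination with $\varepsilon=1/q$ is necessary.

The main tool is Prékopa's theorem [16], used in alternation with Hölder's inequality.

LEMMA 1.1. *Let $h:\mathbb R^n\times\mathbb R^m\to[0,\infty)$ be measurable, and suppose that $H(x)=\int h(x,y)\,dy$ is positive everywhere and finite almost everywhere.*

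(a) *If $h$ is log-concave, then $H$ is finite and log-concave.*

(b) *If $h(\cdot,y)$ is log-convex for every $y$, then $H$ is finite and log-convex.*

Finiteness follows from the respective midpoint inequalities. In (a), one infinite value would make all values infinite. In (b), every point is the midpoint of two points where $H$ is finite.

Fathi, Gozlan and Prod'homme [9] used this alternation on the two-marginal Schrödinger system to prove Caffarelli's contraction theorem [4]. We apply their idea to $k+1$ marginals tied by an exact linear relation. Here the existence of a coupling is itself the issue, and the convexity of the potentials is what reduces it to (1.4).

The criterion (1.4) is proved in Section 2, and (1.5) in Section 3, together with an extension to Cauchy-type measures. In Section 4 we treat potentials with bounded Hessian, convex or not, and obtain (1.3) with three points. The last section gives a consequence for measurable linear functionals.

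We do not settle (1.1) or (1.3) for arbitrary log-concave measures. Our hypotheses exclude, in particular, uniform measures on convex bodies.

**2. Sums with prescribed marginals.** Fix $s>0$ and $k\ge2$.

THEOREM 2.1. *Let $X_1,\dots,X_k$ be more log-concave than $\gamma_s$, and let $Z$ be less log-concave than $\gamma_s$. Then $Z$ is a sum of copies of $X_1,\dots,X_k$ if and only if (1.4) holds.*

We shall often use the following observation. If $b/\varphi_s$ is log-convex, then so is

$$x\longmapsto\frac{b(x+y)}{\varphi_s(x)}=\frac{b(x+y)}{\varphi_s(x+y)}\exp\Big(-\frac{\langle x,y\rangle}{s}-\frac{|y|^2}{2s}\Big) \tag{2.1}$$

for every $y$. By Hölder's inequality, a vector which is less log-concave than $\gamma_s$ therefore remains so after adding any independent vector.

COROLLARY 2.2. *Let $X$ be more log-concave than $\gamma$, and let $Y$ be an integrable vector independent of $G$. Then $Y+G$ is a sum of $k$ copies of $X$ if and only if $Y+G\preceq kX$.*

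For sufficiency, take $X_1=\dots=X_k$ in (1.4). Necessity follows from $f(\sum x_i)\le\frac1k\sum f(kx_i)$ for convex $f$.

The case $Y=0$ is the converse to (1.2) mentioned above. For Gaussian $X$ and $k=2$, we find that every $Y\preceq\sqrt3\,G$ is a sum of three standard Gaussian vectors, one of which is independent of $Y$. Comparing variances shows that $\sqrt3$ is optimal under this independence requirement.

We first prove a regular form of the theorem.

PROPOSITION 2.3. *Let $X_1,\dots,X_k$ and $Z$ be as in Theorem 2.1, with everywhere positive densities. Suppose that there is a vector $U=(U_1,\dots,U_k)$ with a bounded density on $\mathbb R^{nk}$ such that $U_i\preceq X_i$ for all $i$, and $U_1+\dots+U_k$ has the law of $Z$. Then $Z$ is a sum of copies of $X_1,\dots,X_k$.*

PROOF. Let $p_i$ be the density of $X_i$ and $p_0$ that of $Z$. The $X_i$ have finite second moments, and hence so do the $U_i$ and $Z$.

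Call $(a_1,\dots,a_k,b)$ *admissible* if these functions are positive and finite on $\mathbb R^n$, each $f_i=-\log a_i$ is convex with $\mathbb Ef_i(X_i)<\infty$, the ratio $b/\varphi_s$ is log-convex, and

$$\pi(x_1,\dots,x_k)=a_1(x_1)\cdots a_k(x_k)\,b(x_1+\dots+x_k)$$

is a probability density. For example, $(p_1,\dots,p_k,1)$ is admissible, because log-concave densities have finite entropy. Set

$$D=\mathbb E\log b(Z)-\sum_{i=1}^k\mathbb Ef_i(X_i).$$

Convex functions have affine minorants, so $D$ is well defined and $D>-\infty$.

We first bound $D$ from above. Let $M$ be an upper bound for the density of $U$. Since $f_i$ is convex, $-\infty<\mathbb Ef_i(U_i)\le\mathbb Ef_i(X_i)$. Jensen's inequality then gives

$$D\le\mathbb E\log\pi(U)\le\log\mathbb E\pi(U)\le\log M. \tag{2.2}$$

This holds for every admissible tuple.

Next, let $\pi_i$ be the density of $x_i$ under $\pi$, and let $\pi_0$ be that of $x_1+\dots+x_k$. Put

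$$H_i=\int p_i\log\frac{p_i}{\pi_i}\in[0,\infty],\qquad 0\le i\le k.$$

We claim that, for each $i$, there is an admissible tuple with value $D+H_i$.

For $i=0$, we have $\pi_0=bF$ with $F=a_1*\dots*a_k$. The function $F$ is positive, and it is finite almost everywhere since $\pi_0$ is a density. By Lemma 1.1(a), it is finite and log-concave. Replace $b$ by $\tilde b=p_0/F$. Then

$$\tilde b/\varphi_s=(p_0/\varphi_s)\cdot(1/F)$$

is log-convex. This replacement multiplies $\pi$ by $(p_0/\pi_0)(x_1+\dots+x_k)$, so the total mass remains one. The new tuple is admissible and has value $D+H_0$.

For $i\ge1$, we have $\pi_i=a_im_i$, where

$$m_i(x)=\int b\Big(x+\sum_{j\ne i}x_j\Big)\prod_{j\ne i}a_j(x_j)\,dx_j.$$

By (2.1) and Lemma 1.1(b), $m_i/\varphi_s$ is finite and log-convex. Replace $a_i$ by

$$\tilde a_i=\frac{p_i}{m_i}=\frac{p_i/\varphi_s}{m_i/\varphi_s},$$

which is positive and log-concave. This multiplies $\pi$ by $(p_i/\pi_i)(x_i)$, so again the mass remains one. The new potential is $\tilde f_i=f_i-\log(p_i/\pi_i)$. Its positive part is $p_i$-integrable, since $\int p_i\log^+(\pi_i/p_i)\le1$. Its negative part is $p_i$-integrable by convexity. Thus the new tuple is admissible and has value $D+H_i$, which proves the claim.

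Now start from $(p_1,\dots,p_k,1)$, and at each step make the replacement for an index with the largest $H_i$. This is iterative proportional fitting, with the usual entropy accounting (cf. [5]). By (2.2), the increments $\max_iH_i$ are summable, and so tend to zero. By Pinsker's inequality, $\pi_i\to p_i$ in $L^1$ for every $0\le i\le k$.

The measures $\pi$ therefore form a tight sequence. Any weak limit point has marginals $p_1,\dots,p_k$, and its image under the sum has density $p_0$. □

PROOF OF THEOREM 2.1. Only sufficiency needs proof. By Strassen's theorem [18], (1.4) allows us to realize all the vectors on one probability space with $\mathbb E(X_1+\dots+X_k\mid Z)=Z$. Put $Y_i=\mathbb E(X_i\mid Z)$. Then $Y_i\preceq X_i$ and $\sum Y_i=Z$.

Let $G_1,\dots,G_k$ be standard Gaussian vectors, independent of each other and of everything else. For $t>0$, set

$$X_i^t=X_i+\sqrt t\,G_i,\qquad U_i=Y_i+\sqrt t\,G_i,\qquad Z^t=\sum_{i=1}^kU_i.$$

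Then $U_i\preceq X_i^t$, and the density of $U$ is at most $(2\pi t)^{-nk/2}$. Completing the square gives

$$\big((u\varphi_s)*\varphi_t\big)(x)=\varphi_{s+t}(x)\;\mathbb E\,u\Big(\frac{sx}{s+t}+\sqrt{\frac{st}{s+t}}\;G\Big).$$

By Lemma 1.1, $X_i^t$ has a positive density and is more log-concave than $\gamma_{s+t}$. Likewise $Z^t$ is less log-concave than $\gamma_{s+kt}$, and hence than $\gamma_{s+t}$.

Proposition 2.3 shows that $Z^t$ is a sum of copies of $X_1^t,\dots,X_k^t$. These couplings are tight as $t\to0$, and any weak limit point is the required coupling. □

**3. Creating convexity.** We shall use Hargé's inequality [10]: if $X$ is centered and more log-concave than $\gamma_s$, then

$$X\preceq\sqrt s\,G. \tag{3.1}$$

THEOREM 3.1. *Let $X$ have a law $\mu$ which is more log-concave than $\gamma$, and suppose that $\varepsilon G\preceq X$ for some $0<\varepsilon\le1$. Put $q=2\lceil\sqrt2/\varepsilon\rceil$.*

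(a) *Every $Z\preceq2G$ is a sum of $q$ copies of $X$.*

(b) *If $A$ is Borel and $\mu(A)>1-\frac1{2q}$, then $A_q$ contains a symmetric convex body $K$ with $\mu(K)\ge\frac12$ and $\gamma(K)\ge\frac12$.*

To pass from (a) to (b), we use a form of Talagrand's separation argument from [11] (see also [6]).

LEMMA 3.2. *Let $S\subset\mathbb R^n$ be compact and $\sigma>0$. Suppose that $\mathbb P(Z\in S)>\frac12$ for every $Z\preceq2\sigma G$. Then $S$ contains a symmetric convex body $K$ such that $\mathbb P(Y\in K)\ge\frac12$ for every $Y\preceq\sigma G$.*

PROOF. We may take $\sigma=1$. Put $S_0=S\cap(-S)$. The hypothesis, applied to $Z$ and $-Z$, gives $\mathbb P(Z\in S_0)>0$ whenever $Z\preceq2G$. In particular $0\in S_0$.

For $\delta>0$, the set $B=\{x:\operatorname{dist}(x,S_0)=\delta\}$ is compact and symmetric, and carries no law dominated by $2G$. So for each probability measure $\nu$ on $B$, there is a Lipschitz convex $f$ with $\mathbb Ef(2G)=0<\int f\,d\nu$. By weak compactness, finitely many such functions $f_1,\dots,f_N$ suffice for all $\nu$.

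The vectors $(\int f_j\,d\nu)_{j\le N}$ form a compact convex set disjoint from $(-\infty,0]^N$. Separating these two sets yields a nonnegative combination $f$ of the $f_j$ with $\min_Bf>\mathbb Ef(2G)$. Replace $f$ by its even part, subtract $f(0)$ and rescale. We obtain an even convex $f\ge0$ with

$$f(0)=0,\qquad \mathbb Ef(2G)\le1<\min_Bf.$$

The symmetric convex set $K_\delta=\{f\le1\}$ contains $0$ and misses $B$. Being connected, it lies in the $\delta$-neighborhood of $S_0$. If $Y\preceq G$, then

$$\mathbb P(Y\notin K_\delta)\le\mathbb Ef(Y)\le\mathbb Ef(G)\le\tfrac12\,\mathbb Ef(2G)\le\tfrac12.$$

Let $K$ be a Hausdorff limit point of $K_\delta$ as $\delta\to0$. Then $K\subset S_0$. Every neighborhood of $K$ contains some $K_\delta$, so $\mathbb P(Y\in K)\ge\frac12$. □

PROOF OF THEOREM 3.1. Let $k=q/2$ and $Z\preceq2G$. Take $G'$ standard Gaussian and independent of $Z$. Then

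$$\tfrac12Z\pm G'\preceq\sqrt2\,G\preceq k\varepsilon G\preceq kX.$$

By Corollary 2.2, each of the two vectors $\frac12Z\pm G'$ is a sum of $k$ copies of $X$. Given $(Z,G')$, draw each group of $k$ summands from its conditional law given its sum. The resulting $2k$ vectors have law $\mu$ and add up to $Z$. This proves (a).

For (b), we may assume that $A$ is compact. By (a), every $Z\preceq2G$ satisfies

$$\mathbb P(Z\in A_q)\ge1-q\,\mu(A^c)>\tfrac12.$$

Apply Lemma 3.2 with $\sigma=1$. The relation $\varepsilon G\preceq X$ forces $X$ to be centered, so (3.1) allows both $Y=X$ and $Y=G$. □

The hypotheses of Theorem 3.1 are preserved, with the same $\varepsilon$, by products, rotations and marginals. They hold for centered densities $e^{-V}$ with $\mathrm{Id}\le V''\le\varepsilon^{-2}\mathrm{Id}$, by (4.1) below.

No upper bound on $V''$ is needed, however. For instance, let $V(x)=\frac12|x|^2+\psi(|x|)$, with $\psi$ convex and $0\le\psi'(r)\le Lr$ almost everywhere, and put $\varepsilon=(1+L)^{-1/2}$. The ratio of the densities of $|X|$ and $\varepsilon|G|$ is nondecreasing. Since the spherical means of a convex function are nondecreasing in the radius, $\varepsilon G\preceq X$.

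The domination hypothesis is necessary in the following sense.

PROPOSITION 3.3. *Let $X$ be integrable with law $\mu$. Suppose that, for every $m$ and every Borel set $A$ with $\mu^{\otimes m}(A)>1-\frac1{2q}$, the set $A_q$ contains a set of standard Gaussian measure at least $\frac12$. Then $G\preceq qX$.*

PROOF. Let $f$ be Lipschitz and convex, let $\eta>0$, and set

$$A=\Big\{(x_1,\dots,x_m):\frac1m\sum_jf(qx_j)\le\mathbb Ef(qX)+\eta\Big\}.$$

By the law of large numbers, $\mu^{\otimes m}(A)\to1$. Since $A$ is convex, $A_q=qA$. A second use of the law of large numbers gives $\mathbb Ef(G)\le\mathbb Ef(qX)+\eta$. □

Thus, if $\mu$ is more log-concave than $\gamma$ and $\varepsilon$ is the best constant in $\varepsilon G\preceq X$, the least $q$ for which Theorem 3.1(b) holds for all powers of $\mu$ lies between $1/\varepsilon$ and $2\lceil\sqrt2/\varepsilon\rceil$.

Theorem 3.1 also passes to some heavy-tailed measures, convex in the sense of Borell [3]. We write them as scale mixtures, as is done in [1] to transfer the logarithmic Sobolev inequality to Cauchy measures.

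COROLLARY 3.4. *Let $W$ be positively homogeneous of degree two, and suppose that the law $\nu$ with density proportional to $e^{-W}$ satisfies the hypotheses of Theorem 3.1. For $\beta>n/2$, let $\mu$ have density proportional to $(1+W)^{-\beta}$. If $\mu(A)>1-\frac1{4q}$, then $A_q$ contains a convex body of $\mu$-measure at least $\frac14$.*

PROOF. Since $\Gamma(\beta)(1+W)^{-\beta}=\int_0^\infty e^{-t-tW}t^{\beta-1}dt$, the measure $\mu$ is the law of $Y/\sqrt T$, where $Y\sim\nu$ and $T$ is an independent Gamma variable of shape $\beta-n/2$.

Some $t$ below the median of $T$ satisfies $\nu(\sqrt t\,A)>1-\frac1{2q}$, for otherwise $\mu(A^c)\ge\frac1{4q}$. Theorem 3.1 gives a symmetric convex body $K\subset\sqrt t\,A_q$ with $\nu(K)\ge\frac12$. Then $\mu(K/\sqrt t)\ge\mathbb P(T\ge t)\,\nu(K)\ge\frac14$. □

**4. Potentials with bounded Hessian.** Under a two-sided bound on the Hessian, three summands suffice, and the measure need not be log-concave.

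THEOREM 4.1. *Let $\mu$ have density $e^{-V}$, with $V\in C^2(\mathbb R^n)$ and $-\mathrm{Id}\le V''\le\mathrm{Id}$. If $\mu(A)>\frac56$, then $A+A+A$ contains a translate of a symmetric convex body $K$ such that $\mathbb P(Y\in K)\ge\frac12$ for every $Y\preceq\frac14G$.*

We need the counterpart of (3.1). If $X$ is centered, square integrable and less log-concave than $\gamma_s$, then

$$\sqrt s\,G\preceq X. \tag{4.1}$$

As in [10], this follows from Caffarelli's theorem [4]. Take $s=1$. That theorem states that the Brenier map from the law of $X$ to $\gamma$ is 1-Lipschitz. Inverting the map, we see that $X$ has the law of $G+\nabla\psi(G)$, with $\psi$ convex and $\mathbb E\nabla\psi(G)=0$. For $f$ Lipschitz and convex, the Gaussian covariance identity gives

$$\begin{aligned}\mathbb Ef(X)-\mathbb Ef(G)&\ge\mathbb E\langle\nabla f(G),\nabla\psi(G)\rangle\\&=\int_0^1\mathbb E\operatorname{tr}\big[f''(G)\,\psi''\big(tG+\sqrt{1-t^2}\,G'\big)\big]\,dt\ \ge\ 0,\end{aligned}$$

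where $G'$ is an independent copy of $G$. For nonsmooth $f$ and $\psi$, the sign of the middle term follows by Ornstein–Uhlenbeck smoothing, since both gradients are in $L^2(\gamma)$.

PROOF OF THEOREM 4.1. We may assume that $A$ is compact. We condition on a Gaussian observation, as in stochastic localization [7]. If $X\sim\mu$ and $G$ are independent, the conditional law $\mu_{\lambda,y}$ of $X$ given $X+G/\sqrt\lambda=y$ has density proportional to

$$\exp\big(-V(x)-\tfrac\lambda2|x-y|^2\big).$$

These laws average to $\mu$. So for each $\lambda$ there is a $y$ with $\mu_{\lambda,y}(A)>\frac56$.

Choose such laws for $\lambda=7$ and $\lambda=5$. Let $c$ and $c'$ be their barycenters, and let $\xi$ and $\xi'$ be the corresponding centered vectors. The Hessian of the potential of $\xi$ has its spectrum in $[6,8]$, and that of $\xi'$ has its spectrum in $[4,6]$. By (4.1) and (3.1),

$$G/\sqrt8\preceq\xi,\qquad -\xi'\preceq G/2.$$

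Let $Z\preceq G/2$ be independent of $\xi'$. Then $Z-\xi'$ is less log-concave than $\gamma_{1/6}$, while $\xi$ is more log-concave than $\gamma_{1/6}$. Moreover,

$$Z-\xi'\preceq G/\sqrt2\preceq2\xi.$$

By Theorem 2.1, we may write $Z=\xi_1+\xi_2+\xi'$ with $\xi_1,\xi_2$ copies of $\xi$. The union bound gives $\mathbb P(Z\in A_3-2c-c')>\frac12$. It remains to apply Lemma 3.2 with $\sigma=\frac14$. □

Our first consequence is Talagrand's statement for symmetric subgaussian measures with bounded Hessian. Recall that a centered subgaussian vector is dominated in the convex order by $LG$, with $L$ a universal multiple of its subgaussian constant [20].

COROLLARY 4.2. *In Theorem 4.1, suppose also that $V$ is even and that $X\sim\mu$ satisfies $X\preceq LG$. Put $q=6\lceil2L\rceil$. If $\mu(A)>\frac{11}{12}$, then $A_q$ contains a symmetric convex body of $\mu$-measure at least $\frac12$.*

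Indeed, Theorem 4.1 applied to $A\cap(-A)$ gives $\pm z+K\subset A_3$ for some $z$. Hence $2mK\subset A_{6m}$ for every $m$, and $X/(2m)\preceq G/4$ once $m\ge2L$.

The second consequence concerns Song's problem. It requires neither uniform convexity nor subgaussian tails.

COROLLARY 4.3. *Let $\mu$ have density $e^{-V}$, where $V\in C^2(\mathbb R^n)$ and $0\le V''\le H$ for a positive definite matrix $H$. Put $\kappa=\det(H\operatorname{Cov}\mu)^{1/n}$. If $\mu(A)\ge\frac9{10}$, there is a convex body $K$ with*

$$K\subset\tfrac13(A+A+A),\qquad \mu(K)\ge(C\sqrt\kappa)^{-n},$$

*where $C$ is universal. In particular, (1.3) holds with $q$ depending only on $\kappa$.*

PROOF. After a linear change of variables, $H=\mathrm{Id}$. Let $x_0$ minimize $V$. Convexity and integration by parts give

$$\int(V-V(x_0))\,d\mu\le\int\langle\nabla V(x),x-x_0\rangle\,d\mu(x)=n.$$

So the convex set $\Omega=\{V\le V(x_0)+20n\}$ has measure at least $\frac{19}{20}$, and $\mu(A\cap\Omega)>\frac56$.

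By Theorem 4.1, $\frac13(A\cap\Omega)_3$ contains a convex body $K$, a translate of which contains $G/12$ with probability at least $\frac12$. Its volume is therefore at least $\frac12(2\pi/144)^{n/2}$, and $K\subset\Omega$. Since Gaussian laws maximize entropy for a given covariance,

$$V(x_0)\le\int V\,d\mu\le\frac n2\log(2\pi e\kappa).$$

Combining these bounds gives $\mu(K)\ge\frac12\big(12e^{20}\sqrt{e\kappa}\big)^{-n}$. □

**5. Measurable linear functionals.** Because the number of summands does not depend on the dimension, the couplings survive in $\mathbb R^{\mathbb N}$. They relate measures which may well be mutually singular. Let $\gamma^\infty$ be the standard Gaussian product measure.

THEOREM 5.1. *Let $\mu$ be a probability measure on $\mathbb R^{\mathbb N}$. Suppose that, for every $n$, the law of the first $n$ coordinates satisfies the hypotheses of Theorem 3.1 with the same $\varepsilon$. Then $\mu$ and $\gamma^\infty$ have the same Borel linear subspaces of full measure. Moreover, every Borel linear functional $\ell$ on such a subspace satisfies*

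$$\ell(x)=\sum_{j=1}^\infty c_jx_j\qquad\mu\text{-a.e.}$$

*for some square summable sequence $(c_j)$.*

PROOF. By Theorem 3.1(a), for each $n$ we can couple $q$ vectors of law $\mu$ so that the first $n$ coordinates of their sum form a standard Gaussian vector. The remaining coordinates of each summand are drawn from their conditional law.

These couplings have fixed marginals, so they are tight. A weak limit point represents $\gamma^\infty$ as the law of a sum of $q$ vectors of law $\mu$. In the same way, (3.1) and (1.2) represent $\mu$ as the law of a sum of three vectors of law $\gamma^\infty$. Linear subspaces are closed under addition, so the first assertion follows.

Now let $\ell$ be Borel and linear on a subspace $E$ of full measure. By the classical description of Gaussian measurable linear functionals ([2], Section 2.10), $\ell(x)=\sum c_jx_j$ holds $\gamma^\infty$-a.e. for some square summable $(c_j)$. The points of $E$ at which the series converges to $\ell(x)$ form a Borel linear subspace. It has full $\gamma^\infty$-measure, and hence full $\mu$-measure. □
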